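\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\title[A short proof for the real zeros of Weyl polynomials]{A short proof of the central limit theorems for the real zeros of Weyl polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do and Vu proved that the number of real zeros of the Gaussian Weyl polynomial $\sum_{k\le n}\xi_kx^k/\sqrt{k!}$ is asymptotically normal, with variance $(2K+o(1))\sqrt n$. We give a short proof of this theorem and of its extension to linear statistics. The main step is a comparison of first moments, which identifies the zeros with sign changes on a grid and replaces all estimates on derivatives and root repulsion.
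\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent standard Gaussian variables and let $c_k$ be deterministic real weights. We are concerned with the number of real zeros of $\sum_{k=0}^n c_k\xi_kx^k$, whose study goes back to Littlewood and Offord \cite{LO} and Kac \cite{Kac}. Its mean is given by Kac's formula (see \cite{EK}). Its fluctuations are harder to describe, and were first determined for the following two choices of weights.

\begin{theorem*}[Maslova \cite{Mas1,Mas2}, Dalmao \cite{Dal}]
If $c_k=1$ or $c_k=\binom nk^{1/2}$, then the standardized number of real zeros converges in law to $N(0,1)$. The variance is asymptotic to a positive multiple of $\log n$ in the first case and of $\sqrt n$ in the second.
\end{theorem*}

The third classical model is the Weyl polynomial
$$P_n(x)=\sum_{k=0}^n \xi_k\frac{x^k}{\sqrt{k!}}.$$
Write $N_n(A)$ for the number of its zeros in $A\subset\R$, and $N_n(\phi)$ for the sum of a function $\phi$ over its real zeros. We call a family of random variables $X$ \emph{asymptotically normal with variance $v$}, where $v>0$ may depend on the parameter of the family, if
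$$\frac{\Var X}{v}\to1\qquad\text{and}\qquad \frac{X-\E X}{\sqrt{\Var X}}\to N(0,1)\ \text{ in law}.$$
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Do--Vu {\cite[Theorem 4]{DV}}]\label{t.all}
As $n\to\infty$, $N_n(\R)$ is asymptotically normal with variance $2K\sqrt n$, where $K$ is the positive constant in \eqref{e.K}.
\end{theorem}

The proof also covers linear statistics. Put $h_R(x)=h(x/R)$.

\begin{theorem}\label{t.linear}
Let $h$ be a bounded real Borel function supported in $[-1,1]$, with $\|h\|_2>0$. Suppose that for some $C>0$ and $0<\alpha\le1$,
\begin{equation}\label{e.holder}
\int_\R|h(x+t)-h(x)|\,dx\le C|t|^\alpha\qquad(|t|\le1).
\end{equation}
If $R_n\to\infty$ and $R_n\le(1+o(1))\sqrt n$, then $N_n(h_{R_n})$ is asymptotically normal with variance $KR_n\|h\|_2^2$.
\end{theorem}

This contains \cite[Theorem 5]{DV}, where $R_n\le\sqrt n+o(n^{1/4})$ and $h$ is H\"older continuous on each of finitely many intervals partitioning $[-1,1]$. Such an $h$ satisfies \eqref{e.holder}, because the set of $x$ that are separated from $x+t$ by a partition point has measure $O(|t|)$.

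The proof in \cite{DV} bounds the cumulants for the infinite Weyl series through correlation functions of every order, following Nazarov and Sodin \cite{NS}. It passes to $P_n$ by means of uniform derivative bounds, root repulsion, and a local law based on \cite{TV}. For the series one may instead appeal to the general theory of stationary Gaussian processes \cite{Mal,Cuz,AL}, but the passage to $P_n$ then remains to be done.

Two recent papers go beyond Theorem~\ref{t.all}. Aguirre and Nguyen \cite{AN} prove the central limit theorem for symmetric subgaussian coefficients. Wang, Lu and Liu \cite{WLL} obtain a rate of convergence in the Gaussian case. They pair the zeros of $P_n$ with those of the series, truncate a white noise representation of the latter, and quote the variance asymptotics from \cite{DV}. We do not reprove these extensions.

The argument below assumes no result of these papers. Its inputs are the Kac--Rice formulas for the first two moments, Jensen's formula, and Lyapunov's theorem for sums of independent variables.

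\section{The idea of the proof and the plan of the paper}

As in \cite{DV}, we deduce Theorem~\ref{t.all} from Theorem~\ref{t.linear}, and the latter from a theorem on the random entire function $P_\infty$. We allow $n=\infty$ in all of the notation above. The process
$$f(x)=e^{-x^2/2}P_\infty(x)$$
has covariance $e^{-(x-y)^2/2}$, so the real zeros of $P_\infty$ are stationary. The next statement contains \cite[Theorem 6]{DV}.

\begin{theorem}\label{t.series}
Let $h$ be a bounded, compactly supported real Borel function. Then $\Var N_\infty(h)\le C\|h\|_2^2$ with an absolute constant $C$, and $\E|N_\infty(h_R)|^p\le C_{h,p}R^p$ for $p,R\ge1$. If $\|h\|_2>0$, then as $R\to\infty$, $N_\infty(h_R)$ is asymptotically normal with variance $KR\|h\|_2^2$.
\end{theorem}

In all three theorems
\begin{equation}\label{e.K}
K=\frac1\pi+\int_\R\Big(\rho(t)-\frac1{\pi^2}\Big)\,dt,
\end{equation}
where $\rho$ is the two-point function of the zeros of $f$, written out in \eqref{e.rho}. Schehr and Majumdar \cite{SM} evaluated this integral numerically and found $K=0.18198\ldots$. We do not use this evaluation, since $K>0$ will follow from an elementary inequality.

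Here is the main point. Let $I$ be an interval of small length $\delta$, well inside $(-\sqrt n,\sqrt n)$. The count $N_n(I)$ is at least the indicator that $P_n$ has opposite signs at the ends of $I$. The count has mean at most $\delta/\pi$, while the indicator has mean $\delta/\pi-O(\delta^3)$ up to a negligible error. The two are therefore close in $L^1$. Moreover, the sign of $P_n(x)$ is almost always decided by the coefficients $\xi_k$ with $\sqrt k$ near $|x|$. So $N_n(I)$ is close to a variable $s_I$ that does not depend on $n$ and involves only a window of coefficients. The first property compares $P_n$ with $P_\infty$, and the second supplies the independence needed for the central limit theorem.

Most of the devices used here are old. Counting real zeros by sign changes goes back to Erd\H os and Offord \cite{EO}, and computing the mean number of sign changes on a fine grid is a classical way to prove Rice's formula \cite{Ylv}. Sign changes, truncation and independent blocks are combined for Kac-type polynomials in \cite{Mas2,NV}, and Can and Nguyen \cite{CN} use a grid to compare Kac polynomials with a stationary process. These are the arguments closest to ours. The localization of Weyl polynomials near the index $k=x^2$ is a main ingredient of \cite{AN}. Bounding zeros by Jensen's formula is standard (see \cite{NV}), and it is applied to the reciprocal Weyl polynomial in \cite{WLL}. What we add is the use of the one-sided bound of Lemma~\ref{l.density} to obtain both approximations from one first moment estimate, and the short proof that $K>0$.

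\subsection*{Plan of the paper}
Section~\ref{s.signs} compares zeros with sign changes, and Section~\ref{s.moments} gives crude moment bounds. Sections~\ref{s.all} and~\ref{s.linear} reduce Theorems~\ref{t.all} and~\ref{t.linear} to Theorem~\ref{t.series}. Section~\ref{s.twopoint} estimates $\rho$, and Section~\ref{s.series} proves Theorem~\ref{t.series}.

\subsection*{Notation and standard facts}
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $h$ and on the order of a moment, but not on $n$ or $R$. Norms of functions are written $\|\cdot\|_p$ and norms of random variables $\|\cdot\|_{L^p}$. The real zeros of $P_n$ are almost surely simple \cite[Proposition 1.20]{AW}, so multiplicities play no role. We use three elementary facts.

(a) Suppose that $\Var(X-Y)=o(v)$. If $\Var X/v\to1$, then $\Var Y/v\to1$. If $X$ is asymptotically normal with variance $v$, so is $Y$. This follows from the triangle inequality in $L^2$ and Slutsky's theorem.

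(b) If $(X,Y)$ is a centered Gaussian pair with unit variances and correlation $u$, then integration in polar coordinates gives
\begin{equation}\label{e.gauss}
\P(XY<0)=\frac{\arccos u}{\pi},\qquad \E|XY|=\frac2\pi\psi(u),
\end{equation}
where $\psi(u)=\sqrt{1-u^2}+u\arcsin u$. Since $\psi'=\arcsin$, we have $1\le\psi(u)\le1+u^2$.

(c) Given a mesh $\delta>0$, we call the intervals $I=[j\delta,(j+1)\delta)$, $j\in\mathbb Z$, \emph{cells}. Let $\phi_I$ be the average of $\phi$ on $I$, and let $\bar\phi=\sum_I\phi_I1_I$. For $p\ge1$, convexity gives
\begin{equation}\label{e.average}
\|\phi-\bar\phi\|_p^p\le\frac1\delta\iint_{|x-y|\le\delta}|\phi(x)-\phi(y)|^p\,dx\,dy\le2\sup_{|t|\le\delta}\|\phi(\cdot+t)-\phi\|_p^p.
\end{equation}

\section{Real zeros and sign changes}\label{s.signs}

In this section $1\le n\le\infty$. Let $e_n(t)=\sum_{k\le n}t^k/k!$, so that $\E P_n(x)P_n(y)=e_n(xy)$. Kac's formula \cite[Section 3]{EK} states that $\E N_n(A)=\int_A\lambda_n(x)\,dx$, where
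$$\lambda_n(x)=\frac1\pi\Big(\partial_x\partial_y\log e_n(xy)\big|_{y=x}\Big)^{1/2}.$$

\begin{lemma}\label{l.density}
For all $x\in\R$ we have $\lambda_n(x)\le\lambda_\infty(x)=1/\pi$.
\end{lemma}

\begin{proof}
With $w=e_n'/e_n$ we have $\pi^2\lambda_n(x)^2=w(x^2)+x^2w'(x^2)$. If $n=\infty$ then $w=1$. Otherwise $w(t)=1-t^n/(n!\,e_n(t))$. On $[0,\infty)$ this function is at most $1$, and it decreases because $t^{-n}e_n(t)$ does.
\end{proof}

Given $L\ge1$, define
$$G(x)=\sum_{k:\ |\sqrt k-|x||\le L}\xi_k\frac{x^k}{\sqrt{k!}}.$$

\begin{lemma}\label{l.sign}
If $|x|\le\sqrt n-L$, then $\P\big(P_n(x)G(x)\le0\big)\le e^{-L^2/2}$.
\end{lemma}

\begin{proof}
As $G(0)=P_n(0)=\xi_0$, we may assume that $a=|x|>0$. Let $\nu$ be a Poisson variable with mean $a^2$. For $b>0$, the inequality $\log(a/b)\le a/b-1$ gives
$$\E\,(b/a)^{2(\nu-b^2)}=\exp\big(b^2-a^2+2b^2\log(a/b)\big)\le e^{-(a-b)^2}.$$
Apply Markov's inequality with $b=a+L$, and also with $b=a-L$ if $a>L$. This yields
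$$e^{-a^2}\Var G(x)=\P\big(|\sqrt\nu-a|\le L\big)\ge1-2e^{-L^2}>0.$$
Every term of $G(x)$ occurs in $P_n(x)$, and $\Var P_n(x)\le e^{a^2}$. Hence the correlation $u$ of these two variables is positive, and $u^2=\Var G(x)/\Var P_n(x)\ge1-2e^{-L^2}$. By \eqref{e.gauss}, the probability in question is $\frac1\pi\arccos u\le\frac12\sqrt{1-u^2}\le e^{-L^2/2}$.
\end{proof}

For $I=[x,x+\delta)$, let $s_I$ be the indicator of the event $G(x)G(x+\delta)<0$. Let $s_{n,I}$ be the indicator of the event $P_n(x)P_n(x+\delta)<0$.

\begin{proposition}\label{p.cell}
If $0<\delta\le1$ and $|x|,|x+\delta|\le\sqrt n-L$, then
$$\P(s_{n,I}\ne s_I)\le2e^{-L^2/2}\qquad\text{and}\qquad\E|N_n(I)-s_I|\le\delta^3+6e^{-L^2/2}.$$
\end{proposition}

\begin{proof}
The first bound is Lemma~\ref{l.sign} at the two endpoints. It holds for $P_\infty$ as well as for $P_n$, so $\E s_{n,I}\ge\E s_{\infty,I}-4e^{-L^2/2}$. By \eqref{e.gauss},
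$$\pi\,\E s_{\infty,I}=\arccos e^{-\delta^2/2}\ge\sqrt{1-e^{-\delta^2}}\ge\delta-\delta^3.$$
Now $N_n(I)\ge s_{n,I}$ by the intermediate value theorem, and $\E N_n(I)\le\delta/\pi$ by Lemma~\ref{l.density}. Therefore
$$\E|N_n(I)-s_{n,I}|=\E N_n(I)-\E s_{n,I}\le\delta^3+4e^{-L^2/2}.$$
Adding the first bound gives the second.
\end{proof}

\section{Moment bounds for $P_n$ and $P_\infty$}\label{s.moments}

\begin{lemma}\label{l.jensen}
Let $F(z)=\sum_ka_k\xi_kz^k$ be almost surely entire, where the $a_k$ are real, $a_0=1$, and $\sum_ka_k^2\le e^M$ with $M\ge1$. For $p\ge1$ and $0<\eta\le1/2$, the number of zeros of $F$ in $[-1+\eta,1-\eta]$ has $L^p$ norm at most $C_pM\log(1/\eta)$.
\end{lemma}

\begin{proof}
Fix $x\in(-1,1)$ and put $r=1-|x|$. Let $m$ be the number of zeros in $[x-r/2,x+r/2]$, and let $A$ be the average of $|F|^2$ on the circle $|z-x|=r$. Jensen's formula and the concavity of the logarithm give $4^mF(x)^2\le A$. The circle lies in the closed unit disc, so $\E A\le e^M$. Also, $F(x)$ is Gaussian with variance at least $1$. Thus for $t\ge0$,
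$$\P(m>M+t)\le\P(A>2^te^M)+\P\big(F(x)^2<2^{-t}\big)\le2^{-t}+2^{-t/2},$$
and so $\|m\|_{L^p}\lesssim M$. The intervals corresponding to $x=\pm(1-2^{-j})$, $0\le j\le\log_2(1/\eta)$, cover $[-1+\eta,1-\eta]$. Summing over them proves the lemma.
\end{proof}

\begin{corollary}\label{c.moments}
For every $p\ge1$, every bounded interval $J$ and all large finite $n$,
\begin{gather}
\|N_\infty(J)\|_{L^p}\lesssim1+|J|,\label{e.local}\\
\big\|N_n\big(\{x:|x|\ge\sqrt n-2\log n\}\big)\big\|_{L^2}\lesssim\log^3n.\label{e.edge}
\end{gather}
\end{corollary}

\begin{proof}
Lemma~\ref{l.jensen} with $F(z)=P_\infty(2z)$, $M=4$ and $\eta=1/2$ gives \eqref{e.local} for $J=[-1,1]$. The general case follows by stationarity and the triangle inequality.

For \eqref{e.edge}, let $b=\sqrt n-3\log n$ and
$$F(z)=\sqrt{n!}\,(z/b)^nP_n(b/z)=\sum_{k=0}^na_k\xi_{n-k}z^k.$$
Then $a_0=1$ and $\sum_k a_k^2\le n!\,b^{-2n}e^{b^2}$. Since $n!\le en(n/e)^n$ and $\log y\le y-1$,
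$$\log\sum_ka_k^2\le\log(en)+n\log\frac n{b^2}-(n-b^2)\le\log(en)+\frac{(n-b^2)^2}{b^2}\lesssim\log^2n.$$
Each zero $x$ counted in \eqref{e.edge} gives a zero $b/x$ of $F$ with $|b/x|\le b/(b+\log n)\le1-n^{-1/2}$. Now apply Lemma~\ref{l.jensen} with $\eta=n^{-1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{t.all} from Theorem~\ref{t.linear}}\label{s.all}

Theorem~\ref{t.linear} with $h=1_{[-1,1]}$ and $R_n=\sqrt n$ shows that $N_n([-\sqrt n,\sqrt n])$ is asymptotically normal with variance $2K\sqrt n$. By \eqref{e.edge}, the number of remaining real zeros has variance $O(\log^6n)$. Fact (a) completes the proof. \qed

\section{Proof of Theorem~\ref{t.linear} from Theorem~\ref{t.series}}\label{s.linear}

Let $n$ be large, and write $R=R_n$ and $\phi=h_R$. By Theorem~\ref{t.series} and fact (a), it is enough to show that $N_n(\phi)-N_\infty(\phi)$ has variance $o(R)$. Put
$$L=\log n,\qquad\delta=n^{-\lceil4/\alpha\rceil},\qquad T=\lfloor\sqrt n-L\rfloor,\qquad B=[-T,T),$$
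and let $D=N_n(\phi1_B)-N_\infty(\phi1_B)$. Then
\begin{equation}\label{e.split}
N_n(\phi)-N_\infty(\phi)=D+N_n(\phi1_{B^c})-N_\infty(\phi1_{B^c}).
\end{equation}

The interval $B$ is a union of $2T/\delta$ cells. On each of them Proposition~\ref{p.cell} compares $N_n(I)$ and $N_\infty(I)$ with the same variable $s_I$. Using Lemma~\ref{l.density} to replace $\phi$ by $\bar\phi$, and then \eqref{e.average} and \eqref{e.holder}, we get
\begin{align*}
\E|D|&\le\frac2\pi\|\phi-\bar\phi\|_1+\|h\|_\infty\sum_{I\subset B}\E|N_n(I)-N_\infty(I)|\\
&\lesssim R(\delta/R)^\alpha+\sqrt n\,\delta^{-1}\big(\delta^3+e^{-L^2/2}\big)\lesssim n^{-3}.
\end{align*}
Also $\E|D|^3\lesssim n^3$, by \eqref{e.local} and because $P_n$ has at most $n$ zeros. By Cauchy--Schwarz, $(\E D^2)^2\le\E|D|\cdot\E|D|^3\lesssim1$.

The last two terms of \eqref{e.split} vanish when $R<T$. Along those $n$ for which $R\ge T$, we have $R=(1+o(1))\sqrt n$. There the first of the two terms has variance $O(\log^6n)$ by \eqref{e.edge}. The second has variance $\lesssim\|\phi1_{B^c}\|_2^2\lesssim R-T$ by Theorem~\ref{t.series}. Both bounds are $o(R)$. \qed

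\section{Estimates for the two-point function}\label{s.twopoint}

Let $t\ne0$. The pair $(f(0),f(t))$ is nondegenerate, and its density at the origin is $(2\pi\sqrt{1-e^{-t^2}})^{-1}$. Differentiating the covariance of $f$ gives $\E f(x)f'(x)=0$, $\E f'(x)^2=1$, and
$$\E f'(0)f(t)=-\E f(0)f'(t)=te^{-t^2/2},\qquad\E f'(0)f'(t)=(1-t^2)e^{-t^2/2}.$$
Hence, conditionally on $f(0)=f(t)=0$, the pair $(f'(0),f'(t))$ is centered Gaussian with common variance $\sigma^2$ and covariance $c$, where
$$\sigma^2=1-\frac{t^2}{e^{t^2}-1},\qquad c=e^{-t^2/2}\Big(1-\frac{t^2}{1-e^{-t^2}}\Big).$$
The two-point function $\rho(t)$ is the conditional mean of $|f'(0)f'(t)|$ times the density above. By \eqref{e.gauss},
\begin{equation}\label{e.rho}
\pi^2\rho(t)=\frac{\sigma^2\,\psi(c/\sigma^2)}{\sqrt{1-e^{-t^2}}}.
\end{equation}
This formula is known; see \cite{SM}.

\begin{lemma}\label{l.K}
The function $\kappa=\rho-\pi^{-2}$ is bounded and integrable on $\R$, and $K\ge(\pi-\sqrt{2\pi})/\pi^2>0$.
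\end{lemma}

\begin{proof}
For $s>0$ we have $1-e^{-s}\le s\le e^{s/2}-e^{-s/2}$. Dividing by $e^s-1$ and taking $s=t^2$ gives
$$1-e^{-t^2/2}\le\sigma^2\le1-e^{-t^2}.$$
Recall that $1\le\psi(u)\le1+u^2$. Then \eqref{e.rho} shows that $1-e^{-t^2/2}\le\pi^2\rho(t)\le2$, and that $\pi^2\rho(t)=1+O(t^4e^{-t^2})$ as $|t|\to\infty$. So $\kappa$ is bounded and integrable, and
$$\pi^2K\ge\pi-\int_\R e^{-t^2/2}\,dt=\pi-\sqrt{2\pi},$$
as claimed.
\end{proof}

\section{Proof of Theorem~\ref{t.series} using sign changes}\label{s.series}

\subsection{Moments and variance}
The bound on $\E|N_\infty(h_R)|^p$ is immediate from \eqref{e.local}.

The second order Kac--Rice formula \cite[Theorem 3.2]{AW} applies to any Gaussian process with $C^1$ paths whose values at two distinct points are jointly nondegenerate. For $f$ it says that the ordered pairs $(x,y)$ of distinct zeros have mean density $\rho(y-x)$. Since $\lambda_\infty=1/\pi$, it follows that
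$$\E N_\infty(h_R)^2=\frac1\pi\int h_R^2+\iint h_R(x)h_R(y)\rho(y-x)\,dx\,dy.$$
Subtracting the square of the mean $\frac1\pi\int h_R$ and rescaling, we obtain
$$\frac{\Var N_\infty(h_R)}R=\frac{\|h\|_2^2}\pi+\int\kappa(t)\int h(x)h(x+t/R)\,dx\,dt.$$
The inner integral is at most $\|h\|_2^2$ in absolute value. Taking $R=1$ therefore gives
\begin{equation}\label{e.varbound}
\Var N_\infty(h)\le(\pi^{-1}+\|\kappa\|_1)\|h\|_2^2.
\end{equation}
As $R\to\infty$ the inner integral tends to $\|h\|_2^2$, since translation is continuous in $L^2(\R)$. By Lemma~\ref{l.K} and dominated convergence,
\begin{equation}\label{e.varlimit}
\Var N_\infty(h_R)/R\to K\|h\|_2^2.
\end{equation}

\subsection{Passing to sign changes}
Assume that $\|h\|_2>0$ and that $R$ is large. Put $\phi=h_R$, $L=\log R$ and $\delta=R^{-2}$. Let $x_I$ be the left endpoint of the cell $I$. For an interval $J\subset[0,\infty)$, set
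$$S(J)=\sum_{I:\ |x_I|\in J}\phi_Is_I,\qquad S=S([0,\infty)).$$
Only the $O(R^3)$ cells with $|x_I|\lesssim R$ contribute. We have $s_I\le N_\infty(I)+1_{\{s_I\ne s_{\infty,I}\}}$, so \eqref{e.local} and Proposition~\ref{p.cell} give
\begin{equation}\label{e.block}
\|S(J)\|_{L^3}\lesssim|J|+|J|\,\delta^{-1}e^{-L^2/6}\lesssim|J|\qquad\text{whenever }|J|\ge1.
\end{equation}

Let $D=N_\infty(\bar\phi)-S$. By Proposition~\ref{p.cell}, $\E|D|\lesssim R^3(\delta^3+e^{-L^2/2})\lesssim R^{-3}$. By \eqref{e.local} and \eqref{e.block}, $\E|D|^3\lesssim R^3$. Hence $\E D^2\lesssim1$ by Cauchy--Schwarz. Moreover, \eqref{e.varbound} applied to $\phi-\bar\phi$ and \eqref{e.average} give
$$\Var N_\infty(\phi-\bar\phi)\lesssim R\sup_{|t|\le\delta/R}\|h(\cdot+t)-h\|_2^2=o(R).$$
Thus $\Var(N_\infty(\phi)-S)=o(R)$.

\subsection{Convergence to the normal law}
We finish with Bernstein's method of blocks. Cut $[0,\infty)$ into consecutive half-open intervals whose lengths are alternately $L^3$ and $3L$. Let $U_1,U_2,\dots$ be the sums $S(J)$ over the long intervals and $V_1,V_2,\dots$ the sums over the short ones. In each sequence, only the first $O(R/L^3)$ terms can be nonzero.

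The variable $s_I$ is a function of those $\xi_k$ with $|\sqrt k-|x_I||\le L+1$. Any two long intervals, and any two short ones, are at distance at least $3L>2(L+1)$. So the $U_i$ depend on disjoint sets of coefficients and are independent, and the same holds for the $V_i$. By \eqref{e.block},
$$\Var\sum_iV_i\lesssim\frac R{L^3}\,L^2=o(R),\qquad\sum_i\E|U_i-\E U_i|^3\lesssim\frac R{L^3}\,L^9=o(R^{3/2}).$$
The first estimate shows that $U=\sum_iU_i$ satisfies $\Var(N_\infty(\phi)-U)=o(R)$. Hence $\Var U/R\to K\|h\|_2^2>0$, by \eqref{e.varlimit} and fact (a). The second estimate is then Lyapunov's condition for $U$. So $U$ is asymptotically normal with variance $KR\|h\|_2^2$, and by fact (a) so is $N_\infty(h_R)$. \qed

\begin{thebibliography}{99}

\bibitem{AN} A. Aguirre and H. H. Nguyen, \emph{Central limit theorem for real zeros of random Weyl polynomials with general coefficients}, arXiv:2609.06754.

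\bibitem{AL} M. Ancona and T. Letendre, \emph{Zeros of smooth stationary Gaussian processes}, Electron. J. Probab. 26 (2021), no. 68.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{CN} V. H. Can and O. Nguyen, \emph{Concentration inequalities for the number of real zeros of Kac polynomials}, arXiv:2311.15446.

\bibitem{Cuz} J. Cuzick, \emph{A central limit theorem for the number of zeros of a stationary Gaussian process}, Ann. Probab. 4 (1976), 547--556.

\bibitem{Dal} F. Dalmao, \emph{Asymptotic variance and CLT for the number of zeros of Kostlan Shub Smale random polynomials}, C. R. Math. Acad. Sci. Paris 353 (2015), 1141--1145.

\bibitem{DV} Y. Do and V. Vu, \emph{Central limit theorems for the real zeros of Weyl polynomials}, Amer. J. Math. 142 (2020), 1327--1369. Theorem numbers refer to arXiv:1707.09276.

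\bibitem{EK} A. Edelman and E. Kostlan, \emph{How many zeros of a random polynomial are real?}, Bull. Amer. Math. Soc. 32 (1995), 1--37.

\bibitem{EO} P. Erd\H os and A. C. Offord, \emph{On the number of real roots of a random algebraic equation}, Proc. London Math. Soc. (3) 6 (1956), 139--160.

\bibitem{Kac} M. Kac, \emph{On the average number of real roots of a random algebraic equation}, Bull. Amer. Math. Soc. 49 (1943), 314--320.

\bibitem{LO} J. E. Littlewood and A. C. Offord, \emph{On the number of real roots of a random algebraic equation}, J. London Math. Soc. 13 (1938), 288--295.

\bibitem{Mal} T. L. Malevich, \emph{Asymptotic normality of the number of crossings of the zero level by a Gaussian process}, Theory Probab. Appl. 14 (1969), 287--295.

\bibitem{Mas1} N. B. Maslova, \emph{On the variance of the number of real roots of random polynomials}, Theory Probab. Appl. 19 (1974), 35--52.

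\bibitem{Mas2} N. B. Maslova, \emph{On the distribution of the number of real roots of random polynomials}, Theory Probab. Appl. 19 (1974), 461--473.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{Correlation functions for random complex zeroes: strong clustering and local universality}, Comm. Math. Phys. 310 (2012), 75--98.

\bibitem{NV} O. Nguyen and V. Vu, \emph{Random polynomials: central limit theorems for the real roots}, Duke Math. J. 170 (2021), 3745--3813.

\bibitem{SM} G. Schehr and S. N. Majumdar, \emph{Real roots of random polynomials and zero crossing properties of diffusion equation}, J. Stat. Phys. 132 (2008), 235--273.

\bibitem{TV} T. Tao and V. Vu, \emph{Local universality of zeroes of random polynomials}, Int. Math. Res. Not. (2015), 5053--5139.

\bibitem{WLL} Y. Wang, D. Lu and S.-H. Liu, \emph{Berry--Esseen bounds for the number of real zeros of Gaussian Weyl polynomials}, arXiv:2609.12734.

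\bibitem{Ylv} N. D. Ylvisaker, \emph{The expected number of zeros of a stationary Gaussian process}, Ann. Math. Statist. 36 (1965), 1043--1046.

\end{thebibliography}

\end{document}
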